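\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}{\overline}
\newcommand{\wU}{\widetilde U}
\newcommand{\wL}{\widetilde L}
\newcommand{\wM}{\widetilde M}
\newcommand{\wP}{\widetilde P}
\newcommand{\Opres}{\mathcal O^{\nu\text{-pres}}}
\newcommand{\Wh}{\widetilde{\mathcal N}(\nu+\mathcal X,\zeta)^1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
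\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Annihilator ideals of Whittaker modules via completions]{Annihilator ideals of simple Whittaker modules via completions of highest weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Chen's theorems on the classification and the annihilator ideals of simple Whittaker modules over quasireductive Lie superalgebras. The annihilators are read off from an embedding into the completion of a simple highest weight module, and no integrality assumption is needed. The accompanying equivalences of categories are reduced, by Frobenius reciprocity, to a semisimple block of the category $\mc O$ of a Levi subalgebra. The Mili\v ci\'c--Soergel equivalence is not used.
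\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
For a complex semisimple Lie algebra, Kostant \cite{Ko} attached a simple Whittaker module to each central character and each non-singular character of the nilradical. He showed that it has the same annihilator as the simple Verma module with that central character. Arbitrary characters of the nilradical were treated by McDowell \cite{Mc} and by Mili\v ci\'c and Soergel \cite{MS}, who also constructed an equivalence between Whittaker modules and Harish-Chandra bimodules. Backelin \cite{B} then found an exact functor from the category $\mc O$ to Whittaker modules.

Whittaker modules over Lie superalgebras were studied in \cite{BCW,C1}. In \cite[Theorems A and B]{C2}, Chen classified the simple ones of integral type and determined their annihilators. Our purpose is to give simpler proofs of these two theorems.

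\subsection{}
Let $\g$ be a quasireductive Lie superalgebra: $\g$ is finite-dimensional, and $\g_\oa$ is reductive and acts semisimply on $\g_\ob$. Fix a triangular decomposition $\g=\mf n^-\oplus\h\oplus\mf n^+$ with $\h$ purely even, and put $\wU=U(\g)$ and $U=U(\g_\oa)$. The Weyl group $W$ of $\g_\oa$ acts on $\h^*$ by the dot-action, with shift $\rho_\oa$, and $\mc X$ is the set of integral weights. A weight $\la$ is \emph{dominant} if $\langle\la+\rho_\oa,\alpha^\vee\rangle\notin\Z_{<0}$ for all positive even roots $\alpha$. We write $M(\la)$ and $L(\la)$ for the Verma module over $\g_\oa$ and its simple quotient. We write $\wL(\la)$ for the simple highest weight $\g$-module and $\wP(\la)$ for its projective cover in $\mc O$.

Let $\zeta$ be a character of $\mf n^+_\oa$, and let $\Upsilon$ be the set of simple roots of $\g_\oa$ on whose root spaces $\zeta$ is non-zero. This set determines a parabolic subalgebra $\mf q=\fl\oplus\mf u$ of $\g_\oa$. The Levi factor $\fl$ has Weyl group $W_\zeta$, with longest element $w_\zeta$. A weight is \emph{$W_\zeta$-anti-dominant} if $\langle\la+\rho_\oa,\alpha^\vee\rangle\notin\Z_{>0}$ for all positive roots $\alpha$ of $\fl$. Put $\mf n_\zeta=\fl\cap\mf n^+$, and let $\chi^\fl_\la$ be the central character of $\fl$ attached to $\la$. Kostant's module and the standard Whittaker module are
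\[
Y(\la)=\bigl(U(\fl)/U(\fl)\ker\chi^\fl_\la\bigr)\otimes_{U(\mf n_\zeta)}\C_\zeta,
\qquad M(\la,\zeta)=U\otimes_{U(\mf q)}Y(\la).
\]

A \emph{simple Whittaker module} is a simple $\g$-module that is locally finite over $\mf n^+$. It has \emph{integral type} if it contains a simple $\g_\oa$-submodule with integral central character.

\subsection{}
Let $\Lambda^+(\zeta)$ be a set of representatives, modulo $\mc X$, of the dominant weights with stabilizer $W_\zeta$. It contains exactly one integral weight. For $\nu\in\Lambda^+(\zeta)$ we use the following notation from \cite[\S1]{C2}.
\begin{itemize}
\item $\mc X(\nu)$ is the set of $\mu\in\nu+\mc X$ such that a root vector $f_\alpha\in\g_\oa^{-\alpha}$ acts injectively on $\wL(\mu)$ for every $\alpha\in\Upsilon$.
\item $\mc P_\nu$ consists of the finite direct sums of modules $\wP(\mu)$ with $\mu\in\mc X(\nu)$, and $\Opres\subset\mc O$ is the full subcategory of cokernels of maps between them. Its simple objects are $S_\nu(\mu)=\wP(\mu)/\Tr(\rad\wP(\mu))$ for $\mu\in\mc X(\nu)$. Here $\Tr X$ is the sum of the images of all maps from objects of $\mc P_\nu$ to $X$.
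\item $\mc B_\nu$ is the category of finitely generated $(\wU,U)$-bimodules that are sums of finite-dimensional simple modules under $\ad\g_\oa$, and are killed on the right by the kernel $I_\nu$ of the central character of $M(\nu)$.
\item $\mc L(P,X)$ is the sum of the finite-dimensional simple $\ad\g_\oa$-submodules of $\Hom_\C(P,X)$.
\item $\Wh$ is the full subcategory of $\g$-modules isomorphic to $B\otimes_UM(\nu,\zeta)$ for some $B\in\mc B_\nu$. See Corollary~\ref{cor:sub} for its intrinsic description.
\end{itemize}

\begin{thmA}
For each $\nu\in\Lambda^+(\zeta)$, the functors
\[
\Opres\xrightarrow{\ \mc L(M(\nu),-)\ }\mc B_\nu\xrightarrow{\ -\otimes_UM(\nu,\zeta)\ }\Wh
\]
are equivalences and preserve annihilators in $\wU$. Let $S(\mu,\zeta)$ be the image of $S_\nu(\mu)$.
\begin{enumerate}
\item As $\zeta$, $\nu\in\Lambda^+(\zeta)$ and $\mu\in\mc X(\nu)$ vary, the $S(\mu,\zeta)$ are pairwise non-isomorphic simple Whittaker modules. Those with $\nu\in\mc X$ are exactly the simple Whittaker modules of integral type.
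\item For all $\mu\in\mc X(\nu)$ we have $S_\nu(\mu)\cong T_{w_\zeta}\wL(\mu)$, where $T_{w_\zeta}$ is Arkhipov's twisting functor, and
\[
\Ann_{\wU}S(\mu,\zeta)=\Ann_{\wU}\wL(\mu).
\]
\end{enumerate}
\end{thmA}

In \cite[Theorem A]{C2}, Part (2) is stated for integral $\nu$, with $\g$ basic classical or of type I-0. These restrictions are not needed here.

\subsection{}\label{sec:L}
Let $\mf z$ be the center of $\fl$. Consider the following condition.
\begin{itemize}
\item[(L)] For some $t\in\mf z$ we have $\g=\mf r^-\oplus\fl\oplus\mf r^+$ and $\mf r^\pm\subset\mf n^\pm$, where $\mf r^\pm$ is the sum of the root spaces with $\pm\operatorname{Re}\alpha(t)>0$.
\end{itemize}
Under (L), put $\wM(\la,\zeta)=\wU\otimes_{U(\fl+\mf r^+)}Y(\la)$. Since $Y(\la)$ is simple, a proper submodule meets the top $t$-eigenspace $Y(\la)$ trivially. So there is a unique simple quotient $\wL(\la,\zeta)$, written $L(\la,\zeta)$ if $\g=\g_\oa$.

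Recall that $\g$ is \emph{of type I-0} if it has a grading $\g=\g_{-1}\oplus\g_\oa\oplus\g_1$ by the eigenvalues of some $H\in\h$, with $\mf n^\pm_\ob=\g_{\pm1}$. This includes reductive Lie algebras. For such $\g$, condition (L) holds for every $\zeta$. Indeed, choose $t_0\in\h\cap[\g_\oa,\g_\oa]$ on which the roots in $\Upsilon$ vanish and the other simple roots of $\g_\oa$ equal $1$, and take $t=H+\epsilon t_0$ with $\epsilon>0$ small. Then $\mf r^+=\mf u\oplus\g_1$, so $\wM(\la,\zeta)$ is the module induced from $M(\la,\zeta)$, as in \cite{C2}.

\begin{thmB}
Suppose that $\g$ is of type I-0 or, more generally, that \textup{(L)} holds. Then
\[
\Ann_{\wU}\wL(\la,\zeta)=\Ann_{\wU}\wL(\la)
\]
for every $W_\zeta$-anti-dominant weight $\la$, integral or not.
\end{thmB}

The case of type I-0 and integral $\la$ is \cite[Theorem B]{C2}.

\subsection{}
The proofs in \cite{C2} rest on the super version \cite{C1} of the Mili\v ci\'c--Soergel equivalence and on a realization of twisting functors as partial coapproximations. A second argument for the annihilators, in \cite[\S5.3]{C2}, avoids twisting functors but still passes through the equivalence. Later papers \cite{CCM,CC} identify Chen's functor with Backelin's, and \cite{CC} extends the annihilator formula beyond type I. They too build on the equivalence, as does the comparison of Hom spaces in \cite[\S2]{C3}. For Lie algebras, a geometric proof of the equivalence is given in \cite{BK}.

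We argue in the opposite order, from two observations.

First, two-sided ideals are graded by weights. Hence every non-zero submodule of the completion of $\wL(\la)$ has the same annihilator as $\wL(\la)$. Theorem B then needs only the simplicity of Kostant's modules.

Second, $\nu$ lies on all the walls of $\fl$, so its block in the category $\mc O$ for $\fl$ is semisimple. Frobenius reciprocity therefore shows that Backelin's functor is bijective on maps out of $M(\nu)$. Together with two classical facts about $M(\nu)$, this gives both the equivalences and the classification.

Several ingredients are borrowed. Realizing Whittaker modules in completed Verma modules goes back to Kostant \cite[\S3]{Ko}. Batra and Mazorchuk \cite[\S4]{BM} used such a realization and found the annihilators for Lie algebras and anti-dominant $\la$. Related maps into dual Verma modules appear in \cite{BR,CC}. Lemma~\ref{lem:Gamma} is essentially due to Backelin \cite{B} (see also \cite{AB,CC}), and we include a proof. Arguing from presentations of bimodules is the method of \cite[\S5]{BG} and \cite[\S3]{MS}. Lemma~\ref{lem:twist} adapts the known behavior of twisting functors on tensor products and Verma modules \cite{AL,AS}.

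\subsection{}
Section~\ref{sec:pre} lists the results we quote. Theorem B is proved in Section~\ref{sec:B}. Section~\ref{sec:eq} constructs the equivalences, and Section~\ref{sec:A} completes the proof of Theorem A. We also recover the multiplicity formula of \cite[Theorem C(1)]{C2}. The block decompositions for particular superalgebras in \cite[\S6]{C2} are not revisited.

\section{Preliminaries}\label{sec:pre}

\subsection{Conventions}
As in \cite{C2}, a module is not distinguished from its parity shift. The letters $E,E'$ denote finite-dimensional semisimple $\g_\oa$-supermodules. We write $\Ind$ and $\Res$ for induction and restriction between $\g_\oa$ and $\g$. By the PBW theorem, $\Res\Ind X\cong\Lambda\g_\ob\otimes X$.

The category $\mc O$ consists of the $\g$-modules whose restriction lies in the BGG category $\mc O_\oa$ of $\g_\oa$. Its objects have finite length, and it has enough projectives. We use the basic facts on $\mc O_\oa$ from \cite{Hu} freely. The Verma modules over $\fl$ are denoted by $M_\fl(\la)$.

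A module is \emph{$\alpha$-finite} if $f_\alpha$ acts on it locally nilpotently. The vectors killed by a power of $f_\alpha$ form a submodule. So a simple module is $\alpha$-finite unless $f_\alpha$ acts injectively.

Let $J$ be the kernel of $\zeta\colon U(\mf n_\zeta)\to\C$. A \emph{Whittaker vector} will mean a vector killed by $J$.

\subsection{Results on Lie algebras}
We quote the following classical results.
\begin{itemize}
\item[(K)] \cite[\S\S3--4]{Ko}, \cite{Sk}. The $\fl$-module $Y(\la)$ is simple, and its Whittaker vectors form a line. An $\fl$-module with central character $\chi^\fl_\la$, in which each vector is killed by a power of $J$, is a direct sum of copies of $Y(\la)$.
\item[(M)] \cite{Mc}, \cite[\S2]{MS}. The simple Whittaker $\g_\oa$-modules are the $L(\la,\zeta)$. We have $L(\la,\zeta)\cong L(\la',\zeta')$ if and only if $\zeta=\zeta'$ and $\la'\in W_\zeta\cdot\la$. The module $L(\la,\zeta)$ has the central character of $L(\la)$.
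\item[(V1)] \cite[Theorem 3.5]{BG}, \cite[Corollary 6.4]{Jo}. For dominant $\nu$, the action map $U/UI_\nu\to\mc L(M(\nu),M(\nu))$ is bijective.
\item[(V2)] \cite[Theorem 3.3]{BG}. If $\nu$ is dominant with stabilizer $W_\zeta$, and $\gamma\in\nu+\mc X$ is $W_\zeta$-anti-dominant, then $L(\gamma)$ is a quotient of some $E\otimes M(\nu)$.
\item[(AR)] \cite[\S4.2]{MR}. Let $\mf n$ be a finite-dimensional nilpotent Lie algebra and $I\subset U(\mf n)$ the kernel of a character. If $D'\subset D$ are finitely generated $U(\mf n)$-modules, then for every $k$ there is $m$ with $I^mD\cap D'\subset I^kD'$.
\end{itemize}

\subsection{Harish-Chandra bimodules}\label{sec:HC}
The functor $-\otimes_UP$ is left adjoint to $\mc L(P,-)$, and
\begin{equation}\label{eq:adj}
\Hom_{\g_\oa}(E,\mc L(P,X))=\Hom_{\g_\oa}(E\otimes P,X)=\Hom_{\g_\oa}(P,E^*\otimes X).
\end{equation}
For dominant $\nu$ the modules $E\otimes M(\nu)$ are projective in $\mc O_\oa$, so $\mc L(M(\nu),-)$ is exact on $\mc O_\oa$.

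Put $A=U/UI_\nu$. Any $B\in\mc B_\nu$ is generated, as a right $A$-module, by a finite-dimensional $\ad$-stable subspace. Since $A$ is noetherian, $B$ has a presentation by $(U,U)$-bimodules
\begin{equation}\label{eq:pres}
E'\otimes A\longrightarrow E\otimes A\longrightarrow B\longrightarrow0.
\end{equation}
Likewise it has a presentation by $(\wU,U)$-bimodules of the form $\Ind(E\otimes A)$. By \eqref{eq:pres}, a natural map between right exact functors of $(U,U)$-bimodules is bijective on $\mc B_\nu$ as soon as it is bijective on every $E\otimes A$. Note that $(E\otimes A)\otimes_UP=E\otimes P$ for every $A$-module $P$.

\section{Completions and annihilator ideals}\label{sec:B}

\subsection{Completions}
The \emph{completion} of a weight module $X=\bigoplus_\mu X_\mu$ is the module $\ov X=\prod_\mu X_\mu$. We write $v_\mu$ for the components of $v\in\ov X$.

\begin{lem}\label{lem:ann}
Let $L$ be a simple weight $\g$-module and $V\subset\ov L$ a non-zero submodule. Then the components of the elements of $V$ span $L$, and $\Ann_{\wU}V=\Ann_{\wU}L$.
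\end{lem}

\begin{proof}
If $u\in\wU$ has weight $\beta$, then
\begin{equation}\label{eq:comp}
(uv)_{\mu+\beta}=u\,v_\mu\qquad(v\in\ov L).
\end{equation}
Hence the components span a non-zero submodule, which must be $L$. Both annihilators are two-sided ideals, so they are $\ad\h$-stable and spanned by weight vectors. By \eqref{eq:comp}, a weight vector $u$ kills $V$ if and only if it kills all components, that is, kills $L$.
\end{proof}

\begin{lem}\label{lem:vector}
If $\la$ is $W_\zeta$-anti-dominant, then the Whittaker vectors in $\ov{M_\fl(\la)}$ form a line. They generate a copy of $Y(\la)$.
\end{lem}

\begin{proof}
The module $M_\fl(\la)$ is simple. Its restricted dual is therefore a simple lowest weight Verma module, free of rank one over $U(\mf n_\zeta)$. So $\ov{M_\fl(\la)}\cong U(\mf n_\zeta)^*$ as an $\mf n_\zeta$-module, and the Whittaker vectors form a line. The center of $U(\fl)$ acts by $\chi^\fl_\la$, so this line generates a quotient of the simple module $Y(\la)$.
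\end{proof}

\subsection{Proof of Theorem B}
Assume (L), and let $\la$ be $W_\zeta$-anti-dominant. The highest weight vector of $\wL(\la)$ generates an $\fl$-submodule isomorphic to the simple module $M_\fl(\la)$, and $\mf r^+$ kills this submodule. Choose a non-zero Whittaker vector $w\in\ov{M_\fl(\la)}\subset\ov{\wL(\la)}$. Theorem B follows from Lemma~\ref{lem:ann} and the next statement.

\begin{prop}\label{prop:embed}
The submodule $\wU w$ of $\ov{\wL(\la)}$ is isomorphic to $\wL(\la,\zeta)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:vector}, $\wU w$ is a quotient of $\wM(\la,\zeta)$. In particular $t$ acts on it semisimply, and its $\la(t)$-eigenspace is $U(\fl)w\cong Y(\la)$.

Let $V\subset\wU w$ be a non-zero submodule. By Lemma~\ref{lem:ann}, some $v\in V$ has $v_\la\neq0$. The projection of $v$ to the $\la(t)$-eigenspace is then a non-zero element of $V\cap U(\fl)w$. As $U(\fl)w$ is simple, $w\in V$. Thus $\wU w$ is simple.
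\end{proof}

\section{Equivalences of categories}\label{sec:eq}

\subsection{Backelin's functor}
Consider $\fl$-modules $X=\bigoplus_{c\in\mf z^*}X^c$ whose $\mf z$-weight spaces $X^c$ lie in the category $\mc O$ for $\fl$. All modules in $\mc O_\oa$, and hence in $\mc O$, are of this kind. Indeed, $M(\la)=U(\mf u^-)\otimes M_\fl(\la)$, where $\mf u^-$ is opposite to $\mf u$, and $U(\mf u^-)$ has finite-dimensional $\mf z$-weight spaces. We use Backelin's functor in the form
\[
\Gamma X=\bigoplus_{c\in\mf z^*}\bigl\{v\in\ov{X^c}\ \big|\ J^kv=0\text{ for some }k\bigr\}\subset\ov X .
\]

\begin{lem}\label{lem:Gamma}
\begin{enumerate}
\item $\Gamma$ commutes with tensoring by finite-dimensional semisimple $\fl$-modules and with $\Ind$. For $X\in\mc O$, the space $\Gamma X$ is a $\g$-submodule of $\ov X$ and is locally finite over $\mf n^+$.
\item $\Gamma$ is exact.
\item If $\la$ is $W_\zeta$-anti-dominant, then $\Gamma M_\fl(\la)\cong Y(\la)$, $\Gamma M(\la)\cong M(\la,\zeta)$ and $\Gamma L(\la)\cong L(\la,\zeta)$.
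\item If $X\in\mc O$ is $\alpha$-finite for some $\alpha\in\Upsilon$, then $\Gamma X=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $F$ be such an $\fl$-module. Then $\ov{F\otimes X}=F\otimes\ov X$. Since $\mf n_\zeta$ acts nilpotently on $F$, we have $F\otimes\Gamma X\subset\Gamma(F\otimes X)$. The same inclusion for $F^*$, followed by the contraction $F^*\otimes F\otimes X\to X$, gives equality.

Applying $\Gamma$ to the action maps $\fl\otimes X\to X$ and $\g\otimes X\to X$ shows that $\Gamma X$ is a submodule. Taking $F=\Lambda\g_\ob$ shows that the natural map $\Ind\Gamma X\to\Gamma\Ind X$ is bijective. Finally, $\mf n_\zeta$ acts locally finitely on $\Gamma X$. The algebra $\mf u$ acts locally nilpotently, because it raises the eigenvalues of $t_0$, whose real parts are bounded above. By PBW, $\mf n^+$ acts locally finitely.

(2) Left exactness is clear. Let $X\to X'$ be a surjection in the category $\mc O$ for $\fl$. The restricted duals $D'\subset D$ are finitely generated over $U(\mf n_\zeta)$. Let $I$ be the kernel of the character $-\zeta$. Then $\Gamma X$ is the space of functionals on $D$ that vanish on some $I^kD$, and similarly for $X'$. By (AR), a functional on $D'$ vanishing on $I^kD'$ extends to one on $D$ vanishing on some $I^mD$.

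(3) The first isomorphism follows from (K) and Lemma~\ref{lem:vector}. By (1) it gives $\Gamma M(\la)=U(\mf u^-)\otimes Y(\la)$, which is $M(\la,\zeta)$. By (2), $\Gamma L(\la)$ is then generated by the vector $w$ of Proposition~\ref{prop:embed} for $\g_\oa$, so it is $L(\la,\zeta)$.

(4) If $\Gamma X\ne0$, it contains a non-zero Whittaker vector $v$. A root vector $e\in\g_\oa^\alpha$ acts on $v$ by a non-zero scalar. So $v_\mu\neq0$ implies $v_{\mu-k\alpha}\neq0$ for all $k\geq0$. The weights of an $\alpha$-finite module in $\mc O$ are $s_\alpha$-stable. Hence all $s_\alpha\mu+k\alpha$ are weights of $X$, which is impossible in $\mc O$.
\end{proof}

\subsection{Reduction to the Levi subalgebra}
From now on we fix $\nu\in\Lambda^+(\zeta)$. It is $W_\zeta$-anti-dominant, and we put
\[
M=M(\nu),\qquad N=\Gamma M\cong M(\nu,\zeta).
\]

\begin{lem}\label{lem:key}
For all $X\in\mc O_\oa$ and all $E$, the functor $\Gamma$ induces a bijection
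\[
\Hom_{\g_\oa}(E\otimes M,X)\longrightarrow\Hom_{\g_\oa}(E\otimes N,\Gamma X).
\]
\end{lem}

\begin{proof}
Replacing $X$ by $E^*\otimes X$, we may assume $E=\C$. Consider the $\fl$-module of $\mf u$-invariants in $X^{\nu|_{\mf z}}$, and let $X'$ be its summand with generalized central character $\chi^\fl_\nu$. By \eqref{eq:comp}, taking $\mf u$-invariants commutes with $\Gamma$. So Frobenius reciprocity identifies our map with
\[
\Hom_\fl(M_\fl(\nu),X')\longrightarrow\Hom_\fl(Y(\nu),\Gamma X').
\]
Since $W_\zeta\cdot\nu=\{\nu\}$, the module $M_\fl(\nu)$ is simple and projective, and it is the only simple module in the category $\mc O$ for $\fl$ with this central character. Hence $X'$ is a finite direct sum of copies of $M_\fl(\nu)$. For $X'=M_\fl(\nu)$, both sides are spanned by the identity map.
\end{proof}

Weights in $\nu+\mc X$ are integral for $\fl$. So for $\gamma\in\nu+\mc X$, either $\gamma$ is $W_\zeta$-anti-dominant or $L(\gamma)$ is $\alpha$-finite for some $\alpha\in\Upsilon$. Lemma~\ref{lem:Gamma} therefore gives:
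\begin{itemize}
\item[($*$)] If $X\in\mc O$ has weights in $\nu+\mc X$, then $\Res\Gamma X$ has finite length. Its composition factors have the form $\Gamma L(\gamma)\cong L(\gamma,\zeta)$, with $\gamma\in\nu+\mc X$ being $W_\zeta$-anti-dominant.
\end{itemize}

\begin{lem}\label{lem:free}
For $\mu\in\nu+\mc X$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\mu\in\mc X(\nu)$;
\item[(b)] $\Hom_{\g_\oa}(E\otimes M,\wL(\mu))\neq0$ for some $E$;
\item[(c)] $\Gamma\wL(\mu)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (a), and let $L(\gamma)$ be a simple $\g_\oa$-submodule of $\wL(\mu)$. It is not $\alpha$-finite for any $\alpha\in\Upsilon$, so $\gamma$ is $W_\zeta$-anti-dominant, and (V2) gives (b). Lemma~\ref{lem:key} shows that (b) implies (c). Lemma~\ref{lem:Gamma}(4) shows that (c) implies (a).
\end{proof}

\subsection{The equivalences}

\begin{prop}\label{prop:eq}
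The functors in Theorem~\textup{A} are annihilator-preserving equivalences. The first has inverse $-\otimes_UM$, and their composite is isomorphic to $\Gamma$.
\end{prop}

\begin{proof}
Let $B\in\mc B_\nu$ and $X\in\mc O$. We show that three natural maps are bijective.

The first is the unit $\eta\colon B\to\mc L(M,B\otimes_UM)$. Both sides are right exact in $B$. For $B=E\otimes A$ the map is $E\otimes A\to E\otimes\mc L(M,M)$, which is bijective by (V1). So $\eta$ is bijective by Section~\ref{sec:HC}.

For the second, note that any $\phi\in\mc L(M,X)$ is a finite sum of maps shifting weights by constants, so it extends to the completions. It lies in some $E\subset\mc L(M,X)$, and applying $\Gamma$ to $E\otimes M\to X$ shows that $\phi(N)\subset\Gamma X$. This defines a bimodule map
\[
r\colon\mc L(M,X)\longrightarrow\mc L(N,\Gamma X).
\]
It is bijective by \eqref{eq:adj} and Lemma~\ref{lem:key}.

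The third is the $\g$-homomorphism $c\colon B\otimes_UN\to\Gamma(B\otimes_UM)$ adjoint to $r\eta$. Again both sides are right exact in $B$. For $B=E\otimes A$ it is the identification $E\otimes N=\Gamma(E\otimes M)$. So $c$ is bijective.

The map $c$ identifies the unit $B\to\mc L(N,B\otimes_UN)$ with $r\eta$. Thus, for both $P=M$ and $P=N$, we have $B\cong\mc L(P,B\otimes_UP)$ via the unit. It follows that $-\otimes_UP$ is fully faithful on $\mc B_\nu$, and that
\[
\Ann_{\wU}B\subset\Ann_{\wU}(B\otimes_UP)\subset\Ann_{\wU}\mc L(P,B\otimes_UP)=\Ann_{\wU}B .
\]

It remains to find the essential image of $-\otimes_UM$. This functor sends $\Ind(E\otimes A)$ to $\Ind(E\otimes M)$, which is projective in $\mc O$. By Lemma~\ref{lem:free}, the direct summands of these modules, as $E$ varies, are exactly the objects of $\mc P_\nu$. So the image lies in $\Opres$. The image is closed under summands and cokernels, since the functor is fully faithful and right exact. Hence it equals $\Opres$. The last assertions follow from the bijectivity of $\eta$ and $c$.
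\end{proof}

\section{Simple Whittaker modules}\label{sec:A}

\subsection{Submodules}

\begin{lem}\label{lem:sub}
Let $X\in\mc O$ have weights in $\nu+\mc X$. Every $\g$-submodule $V$ of $\Gamma X$ equals $\Gamma X'$ for some submodule $X'\subset X$.
\end{lem}

\begin{proof}
We use induction on the length of $X$, and may assume $V\neq0$. By ($*$), $V$ contains a $\g_\oa$-submodule $\Gamma L(\gamma)$ with $\gamma\in\nu+\mc X$ being $W_\zeta$-anti-dominant. By (V2) and exactness, this is a quotient of some $E\otimes N$. By Lemma~\ref{lem:key}, the resulting map $E\otimes N\to V\subset\Gamma X$ comes from a non-zero map $E\otimes M\to X$.

Let $X_1\ne0$ be the image of $\Ind(E\otimes M)\to X$. Then $\Gamma X_1$ is the image of $\Ind(E\otimes N)\to\Gamma X$, so it lies in $V$. Apply the induction hypothesis to $V/\Gamma X_1\subset\Gamma(X/X_1)$.
\end{proof}

\subsection{Twisting functors}
Let $\alpha\in\Upsilon$, with an $\mf{sl}_2$-triple $(e,h,f)$. Write $X_f$ for the Ore localization of a module $X$ at the powers of $f$. The automorphism $\varphi=\exp(\ad e)\exp(-\ad f)\exp(\ad e)$ of $\g$ acts on $\h$ as $s_\alpha$. The twisting functor is
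\[
T_\alpha X={}^\varphi\coker(X\to X_f),
\]
where the superscript means that the action is composed with $\varphi$. It is right exact and kills $\alpha$-finite modules. The functors $T_\alpha$ satisfy the braid relations, and $T_{w_\zeta}$ is defined as their composite along any reduced expression of $w_\zeta$; see \cite[Theorem 2]{KM} and \cite[\S5]{CoM}.

\begin{lem}\label{lem:twist}
If $X\in\Opres$ and $\alpha\in\Upsilon$, then $T_\alpha X\cong X$.
\end{lem}

\begin{proof}
Write $X=B\otimes_UM$ with $B\in\mc B_\nu$, and put $Q=M_f/M$. Since $f$ is nilpotent on $E$, it acts bijectively on $E\otimes M_f$ and locally nilpotently on $E\otimes Q$. So $(E\otimes M)_f=E\otimes M_f$. Localization is exact, so \eqref{eq:pres} gives $X_f=B\otimes_UM_f$. Therefore $T_\alpha X={}^\varphi(B\otimes_UQ)$.

The operator $\sigma=\exp(\ad e)\exp(-\ad f)\exp(\ad e)$ on $B$ satisfies $\sigma(ubu')=\varphi(u)\sigma(b)\varphi(u')$ for $u\in\wU$ and $u'\in U$. Hence $b\otimes q\mapsto\sigma(b)\otimes q$ is an isomorphism $B\otimes_U{}^\varphi Q\to T_\alpha X$. It now suffices to show that ${}^\varphi Q\cong M$.

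Let $M'$ be the Verma module of highest weight $\nu$ over $\h+\C e+\C f$. It is simple, because $\nu(h)=-1$. The module $M$ is induced from $M'$ through the minimal parabolic subalgebra attached to $\alpha$. As an $\mf{sl}_2$-module, it is the tensor product of $M'$ with a sum of finite-dimensional modules. So, as above, $Q$ is induced from $M'_f/M'$. As $\varphi$ preserves this parabolic subalgebra, ${}^\varphi Q$ is induced from ${}^\varphi(M'_f/M')$. The weights of the latter are $s_\alpha(\nu+k\alpha)=\nu-(k-1)\alpha$ for $k\geq1$, each with multiplicity one. It thus has the character of the simple module $M'$, and is isomorphic to it.
\end{proof}

\subsection{Proof of Theorem A}
The equivalences are given by Proposition~\ref{prop:eq}. For $\mu\in\mc X(\nu)$, consider the exact sequence
\begin{equation}\label{eq:K}
0\longrightarrow K\longrightarrow S_\nu(\mu)\longrightarrow\wL(\mu)\longrightarrow0 .
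\end{equation}
By the definition of $S_\nu(\mu)$, the module $K$ receives no non-zero map from $\mc P_\nu$. So each composition factor of $K$ is $\alpha$-finite for some $\alpha\in\Upsilon$. Hence $\Gamma K=0$, and
\begin{equation}\label{eq:S}
S(\mu,\zeta)\cong\Gamma S_\nu(\mu)\cong\Gamma\wL(\mu)\subset\ov{\wL(\mu)} .
\end{equation}

\begin{proof}[Proof of Part \textup{(1)}]
The module \eqref{eq:S} is non-zero by Lemma~\ref{lem:free}, simple by Lemma~\ref{lem:sub}, and locally finite over $\mf n^+$ by Lemma~\ref{lem:Gamma}. By ($*$) and (M), it determines $\zeta$ and the $W_\zeta$-stable coset $\nu+\mc X$, and it has integral type exactly when $\nu\in\mc X$. By Proposition~\ref{prop:eq}, it then determines $S_\nu(\mu)$, and hence $\mu$.

Conversely, let $S$ be a simple Whittaker module of integral type. By (M), it contains some $L(\la,\zeta)$ with $\la$ integral and $W_\zeta$-anti-dominant. So $S$ is a quotient of $\Ind L(\la,\zeta)\cong\Gamma\Ind L(\la)$. Let $\nu$ be the integral element of $\Lambda^+(\zeta)$. By exactness and Lemma~\ref{lem:free}, the composition factors of $\Gamma\Ind L(\la)$ are simple modules $\Gamma\wL(\mu)$ with $\mu\in\mc X(\nu)$. Thus $S\cong S(\mu,\zeta)$ for one of these $\mu$.
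\end{proof}

\begin{proof}[Proof of Part \textup{(2)}]
The equality of annihilators follows from \eqref{eq:S} and Lemma~\ref{lem:ann}.

For each $\alpha\in\Upsilon$, some reduced expression of $w_\zeta$ ends in $s_\alpha$. So $T_{w_\zeta}$ kills every composition factor of $K$. Being right exact, it kills $K$. Applying it to \eqref{eq:K} and using Lemma~\ref{lem:twist}, we obtain
\[
T_{w_\zeta}\wL(\mu)\cong T_{w_\zeta}S_\nu(\mu)\cong S_\nu(\mu).\qedhere
\]
\end{proof}

\subsection{Some consequences}
Suppose that (L) holds and that $\mu\in\nu+\mc X$ is $W_\zeta$-anti-dominant. The vector $w$ of Proposition~\ref{prop:embed} lies in $\Gamma\wL(\mu)$. So $\mu\in\mc X(\nu)$, and the two constructions agree: $S(\mu,\zeta)\cong\wL(\mu,\zeta)$.

\begin{cor}\label{cor:sub}
The category $\Wh$ is closed under subquotients. A $\g$-module $V$ belongs to it if and only if $\Res V$ belongs to the corresponding category for $\g_\oa$.
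\end{cor}

\begin{proof}
Let $X\in\mc O$ have weights in $\nu+\mc X$. Choose a surjection $P_0\to\Tr X$ with kernel $R$, and a surjection $P_1\to\Tr R$, where $P_0,P_1\in\mc P_\nu$. By Lemma~\ref{lem:free}, $\Gamma$ kills $X/\Tr X$ and $R/\Tr R$. So $\Gamma X\cong\Gamma\coker(P_1\to P_0)$. The category therefore consists of all such $\Gamma X$, and Lemma~\ref{lem:sub} gives the first claim.

Restriction commutes with $\Gamma$, which gives one direction of the second claim. Conversely, if $\Res V\cong\Gamma X$, then $V$ is a quotient of $\Ind\Res V\cong\Gamma\Ind X$.
\end{proof}

The intrinsic description of this category in \cite[\S5.1.2]{C2} is a condition on $\Res V$. By Corollary~\ref{cor:sub}, it therefore follows from its Lie algebra case \cite[Theorem 5.3]{MS}.

\begin{cor}
For $\la,\mu\in\mc X(\nu)$, the projective cover $\wP(\la,\zeta)$ of $S(\la,\zeta)$ in $\Wh$ satisfies
\[
[\wP(\la,\zeta):S(\mu,\zeta)]=[\wP(\la):\wL(\mu)].
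\]
\end{cor}

\begin{proof}
By Proposition~\ref{prop:eq}, $\wP(\la,\zeta)\cong\Gamma\wP(\la)$. Apply $\Gamma$ to a composition series of $\wP(\la)$, and use Lemma~\ref{lem:free}, \eqref{eq:S} and Theorem A(1).
\end{proof}

\end{document}
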